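\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\MSO}{\mathtt{MSO}}
\newcommand{\muML}{\mu\mathtt{ML}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm{tp}}
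\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ex}{\langle\mathrm{ex}\rangle}
\newcommand{\allex}{[\mathrm{ex}]}
\newcommand{\fm}[1]{\mathsf{#1}}

\title[Amalgamation and coalgebraic $\mu$-calculi]{Amalgamation and expressive
completeness for coalgebraic $\mu$-calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enqvist, Seifan and Venema proved that the coalgebraic $\mu$-calculus of a set
functor is the bisimulation-invariant fragment of its monadic second-order
logic, provided that the functor admits adequate uniform constructions. We
prove the same conclusion from a strictly weaker amalgamation property of the
functor on finite sets. It holds for all functors that weakly preserve
pullbacks, and even for all that weakly preserve kernel pairs. We also prove a
converse: a functor that preserves preimages satisfies the Janin--Walukiewicz
theorem if and only if it weakly preserves pullbacks of finite sets. This
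confirms the conjecture that the theorem fails for some functors. For instance,
over Kripke models of out-degree at most $k$, it holds exactly when $k\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Expressive completeness beyond Kripke models}

By the theorem of Janin and Walukiewicz~\cite{JW96}, every property of Kripke
models that is definable in monadic second-order logic and invariant under
bisimulation is definable in the modal $\mu$-calculus. Building on work of
Venema~\cite{Ven14}, Enqvist, Seifan and Venema~\cite{ESV15,ESV17} made it
possible to ask whether this remains true for other types of systems. For each
set functor $\T$ they introduced a monadic second-order logic $\MSO_\T$ for
$\T$-coalgebras, based on all monotone predicate liftings for $\T$, and compared
it with the $\mu$-calculus $\muML_\T$ based on the same liftings. Let us say that
$\T$ has the \emph{Janin--Walukiewicz property} if
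\[
\MSO_\T/{\sim}\;\equiv\;\muML_\T ,
\]
that is, if $\muML_\T$ defines exactly the $\MSO_\T$-definable properties that
are invariant under behavioural equivalence.

\begin{qu}[\cite{ESV17}]\label{q:main}
Which set functors have the Janin--Walukiewicz property?
\end{qu}

The main theorem of~\cite{ESV17} gives a sufficient condition: the existence of
an \emph{adequate uniform construction} for every finite set of one-step
second-order formulas. Such constructions have to be designed for each functor.
They are given in~\cite{ESV17} for the power set functor, the bag functor and the
exponential polynomial functors. The monotone neighbourhood functor has none,
and is treated there by a separate argument. That paper ends by asking for a
categorical description of its hypothesis, and for necessary and sufficient
conditions. It also conjectures that the property fails for some functor.

To our knowledge these problems have remained open. A criterion in terms of
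disjunctive bases was stated by Enqvist and Venema, but withdrawn in the
corrected version of their paper~\cite{EV19}. In another direction, Colcombet,
Doumane and Kuperberg~\cite{CDK25} proved the Janin--Walukiewicz theorem over
finite Kripke models.

\subsection{Amalgamation}

A functor has \emph{amalgamation} if it weakly preserves pullbacks of
surjections between finite sets. We need this only up to the differences that
monotone predicate liftings can detect. Identifying the elements of $\T X$ that
no such lifting distinguishes gives a functor $\F$ on finite sets, the
\emph{monotone quotient} of $\T$. We say that $\T$ has \emph{monotone
amalgamation} if $\F$ has amalgamation.

\begin{thm}[Expressive completeness]\label{t:pos}
Every set functor $\T$ with monotone amalgamation has the Janin--Walukiewicz
property. The hypothesis holds in each of the following cases:
\begin{enumerate}
\item $\T$ weakly preserves pullbacks of surjections between finite sets;
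\item $\T$ admits an adequate uniform construction for every finite set of
one-step second-order formulas.
\end{enumerate}
\end{thm}

Case (2) is the main theorem of~\cite{ESV17}. Case (1) covers all functors that
weakly preserve pullbacks, such as the distribution functor. It also covers the
monotone neighbourhood functor, so our hypothesis is strictly weaker than (2).

A uniform construction selects, for each one-step frame, a single cover that
works for all valuations. We avoid making this selection. In the manner of
model-theoretic forcing, we replace a one-step formula $\delta$ by the statement
that \emph{every cover has a further cover satisfying $\delta$}. Positional
determinacy leaves only finitely many requirements at each point of a model, and
amalgamation lets us meet them together.

\subsection{A converse}

Our second theorem shows that amalgamation is the exact condition for a large
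class of functors.

\begin{thm}[Characterization]\label{t:char}
Suppose that the monotone quotient of $\T$ preserves preimages. Then $\T$ has the
Janin--Walukiewicz property if and only if it has monotone amalgamation.

In particular, if $\T$ preserves preimages on finite sets, then it has the
Janin--Walukiewicz property if and only if it weakly preserves pullbacks of
finite sets.
\end{thm}

Weak preservation of pullbacks is the conjunction of two properties: preservation
of preimages and weak preservation of kernel pairs~\cite{GS05}. The latter is
equivalent to weak preservation of pullbacks of surjections (see~\cite{GHNSW25}).
So the second property suffices for the Janin--Walukiewicz theorem, and the first
does not. Counterexamples already occur among ordinary transition systems.

\begin{cor}\label{c:degree}
Let $k\ge1$. Over the class of Kripke models of out-degree at most $k$, the modal
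$\mu$-calculus is the bisimulation-invariant fragment of monadic second-order
logic if and only if $k\le2$.
\end{cor}

To prove the converse we turn a failure of amalgamation into a formula that is
monotone in a variable but has no positive equivalent. Its least fixpoint is
invariant and second-order definable, and we show that no modal automaton
recognizes it. Monotone formulas without positive equivalents are known in other
settings~\cite{AG87,Dvo26}. They do not exist in the $\mu$-calculus over all
Kripke models~\cite{DH00}.

Theorem~\ref{t:char} does not settle Question~\ref{q:main} for every functor. We
do not know whether monotone amalgamation is necessary when $\F$ fails to
preserve preimages. It does give an exact criterion for the supported companion
of an arbitrary functor (Corollary~\ref{c:companion}).

\section{Technical background}

\subsection{Models, liftings and logics}

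As in~\cite{ESV17}, $\T$ is an endofunctor on sets that preserves injections. For
$X\subseteq Y$ we identify an element of $\T X$ with its image in $\T Y$. We assume
$\T 1\neq\emptyset$, since otherwise there are no pointed models.

A \emph{model} over a finite set $P$ of proposition letters is a triple
$\bbS=(S,\sigma,c)$ with $\sigma:S\to\T S$ and $c:S\to\Pow P$. Other letters are
taken to be false. A \emph{morphism} $h:\bbS\to\bbS'$ satisfies
$\sigma' h=\T h\circ\sigma$ and $c'h=c$. A formula is \emph{invariant} if morphisms
preserve and reflect its truth. This is the same as invariance under behavioural
equivalence.

A \emph{frame} is a pair $(X,\alpha)$ with $\alpha\in\T X$. A \emph{one-step model}
over a finite set $A$ is a frame together with a \emph{marking} $V:X\to\Pow A$.
Markings are ordered pointwise by inclusion. For $k:X\to A$ we write $\{k\}$ for
the marking $x\mapsto\{k(x)\}$. A property $\delta$ of one-step models over $A$ is
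\begin{itemize}
\item \emph{monotone} if it is preserved when the marking is increased;
\item \emph{natural} if $(X,\alpha,Vh)\Vdash\delta\iff(Y,\T h(\alpha),V)\Vdash\delta$
for all $h:X\to Y$;
\item \emph{disjunctive} if, whenever it holds for a marking $V$, it holds for some
$V'\le V$ with $|V'(x)|\le1$ for all $x$.
\end{itemize}
By a \emph{lifting} we always mean a monotone predicate lifting, that is, a
monotone and natural property. A lifting over $A$ is determined by a subset of
$\T\Pow A$, and liftings over $A$ are closed under arbitrary conjunctions and
disjunctions.

The logic $\muML_\T$ has proposition letters, Boolean connectives, fixpoint
operators binding positive variables, and a modality for each lifting $\lambda$.
The formula $\lambda((\chi_a)_{a\in A})$ holds at $s$ if $(S,\sigma(s),V)\Vdash\lambda$,
where $V(t)=\{a\mid t\Vdash\chi_a\}$.

The logic $\MSO_\T$ is evaluated in pointed models. It has Boolean connectives,
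quantifiers over subsets, and three kinds of atoms: $p\subseteq q$; the atom
$\mathsf{sr}(p)$, saying that $p$ is the singleton of the distinguished point; and
$\lambda(p,\bar q)$, saying that the modal formula $\lambda(\bar q)$ holds at every
point of $p$. \emph{One-step second-order formulas} are evaluated in one-step
models. They are built in the same way from atoms $a\subseteq b$ and
$\lambda(\bar a)$. Their truth is preserved by isomorphisms, but they need not be
natural.

\subsection{Automata and games}

An \emph{automaton} $\bbA=(A,\Delta,\Omega,a_I)$ has a finite set $A$ of states,
priorities $\Omega:A\to\omega$, an initial state $a_I$, and a property $\Delta(a,d)$
of one-step models over $A$ for each $a\in A$ and $d\subseteq P$. It is \emph{modal}
if every $\Delta(a,d)$ is a lifting. One definition of the acceptance game will
serve for all our purposes.

\begin{defi}
A \emph{presentation} $\bbP$ consists of a set $S$, a map $c:S\to\Pow P$, and for
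each $s\in S$ a frame $(X_s,\alpha_s)$ and a map $e_s:X_s\to S$. Its
\emph{underlying model} has $\sigma(s)=\T e_s(\alpha_s)$. The game $\Gm(\bbA,\bbP)$ is
as follows.
\begin{center}
\begin{tabular}{|l|c|l|c|}
\hline
Position & Player & Move & Priority\\ \hline
$(a,s)$ & $\exists$ & to $(a,s,V)$ with $(X_s,\alpha_s,V)\Vdash\Delta(a,c(s))$ & $\Omega(a)$\\
$(a,s,V)$ & $\forall$ & choose $x\in X_s$ and $b\in V(x)$, go to $(b,e_s(x))$ & $0$\\
\hline
\end{tabular}
\end{center}
A player who cannot move loses. An infinite match is won by $\exists$ if the
greatest priority seen infinitely often is even.
\end{defi}

A model is a presentation with $X_s=S$ and $e_s=\id$; this gives the acceptance
game for modal automata. A \emph{tree model} is a presentation in which $S$ is a
tree, $X_s$ is the set of children of $s$, and $e_s$ is the inclusion. An automaton
accepts at $s$ if $\exists$ wins from $(a_I,s)$. We rely on three published results.

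\begin{fact}[\cite{EJ91,Zie98}]
In a parity game every position is won by one of the players, and each player
has a positional strategy that wins from all of that player's winning positions.
\end{fact}

\begin{fact}[{\cite{FLV10}, \cite[Sections 3 and 4]{ESV17}}]\label{f:modal}
The formulas of $\muML_\T$ and the modal automata define the same classes of
pointed models. These classes are invariant and definable in $\MSO_\T$.
\end{fact}

\begin{fact}[{\cite[Section 4]{ESV17}}]\label{f:so}
Every formula of $\MSO_\T$ is equivalent, at the roots of tree models, to an
automaton in which each $\Delta(a,d)$ is a monotone and disjunctive one-step
second-order formula.
\end{fact}

In~\cite{ESV17} the two conditions in Fact~\ref{f:so} are obtained by separate
steps. They can be had together, because the step that makes $\delta$ monotone
replaces it by ``some smaller marking satisfies $\delta$'', and this preserves
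disjunctivity.

\begin{lem}\label{l:unravel}
Let $\phi\in\MSO_\T$ be invariant, and let $\bbA$ be given by Fact~\ref{f:so}. For
every presentation $\bbP$ and point $s$, player $\exists$ wins $\Gm(\bbA,\bbP)$ from
$(a_I,s)$ if and only if $\phi$ holds at $s$ in the underlying model.
\end{lem}

\begin{proof}
Form the tree of finite sequences $x_1\cdots x_n$ with $x_i\in X_{s_{i-1}}$, where
$s_0=s$ and $s_i=e_{s_{i-1}}(x_i)$. Call $s_n$ the endpoint of the sequence. Give a
sequence $w$ with endpoint $t$ the colour $c(t)$ and the copy of $(X_t,\alpha_t)$ under
$x\mapsto wx$. This is a tree model, and the endpoint map is a morphism to the
underlying model of $\bbP$. The game on the tree is $\Gm(\bbA,\bbP)$ with part of the
history recorded in the position, so the two games have the same winner.
\end{proof}

The next lemma is proved by the usual satisfiability game; compare~\cite{FLV10}.

\begin{lem}\label{l:fmp}
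Every satisfiable invariant formula of $\MSO_\T$ has a finite model. Hence two
invariant formulas that agree on finite models are equivalent.
\end{lem}

\begin{proof}
Let $\bbA$ be the automaton for the formula. Consider the following parity game.
At $a\in A$, with priority $\Omega(a)$, player $\exists$ chooses $d\subseteq P$ and
$B\subseteq A$ such that some $(X,\alpha,V)\Vdash\Delta(a,d)$ has $|V(x)|\le1$ for all
$x$ and $B=\bigcup_xV(x)$. Then $\forall$ chooses the next state from $B$. By
Lemma~\ref{l:unravel}, $\exists$ wins the acceptance game on a model of the formula.
Following that strategy and shrinking its markings by disjunctivity, she wins
the new game from $a_I$.

Take a positional winning strategy on her winning region $A'\subseteq A$, with
colours $d_a$ and witnesses $(X_a,\alpha_a,V_a)$. Define a presentation on
$A'\cup\{*\}$. The point $a$ has colour $d_a$ and frame $(X_a,\alpha_a)$, and $e_a(x)$ is
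the element of $V_a(x)$, or $*$ if there is none. The point $*$ has any colour and
frame, and $e_*$ is constantly $*$. Playing $V_a$ at $(a,a)$, player $\exists$ wins from
$(a_I,a_I)$. By Lemma~\ref{l:unravel} the underlying model, which is finite,
satisfies the formula.
\end{proof}

\section{Monotone amalgamation}

\subsection{The monotone quotient}

\begin{defi}
Let $X$ be finite. For $\alpha,\alpha'\in\T X$, write $\alpha\approx\alpha'$ if
$(X,\alpha,V)$ and $(X,\alpha',V)$ satisfy the same liftings for every marking $V$ over
any finite set. The \emph{monotone quotient} of $\T$ is $\F X=\T X/{\approx}$.
\end{defi}

By naturality $\F$ is a functor on finite sets. It preserves injections, since a
marking of a subset extends to the whole set. Finite frames, one-step models,
models and presentations make sense for $\F$; in a finite presentation all the
sets $X_s$ are finite too. The formulas of our logics access the functor only
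through liftings. So we can evaluate them in a finite $\F$-structure by choosing
representatives in $\T$, and the choice does not matter.

In this section $\G$ denotes either $\F$ or the restriction of $\T$ to finite sets.

\begin{defi}
The functor $\G$ has \emph{amalgamation} if, for all surjections $f:X\to Z$ and
$g:Y\to Z$ of finite sets and all $\alpha\in\G X$, $\beta\in\G Y$ with
$\G f(\alpha)=\G g(\beta)$, some $\gamma\in\G(X\times_ZY)$ projects to $\alpha$ and to
$\beta$. We call $\gamma$ an \emph{amalgam}. The functor $\T$ has \emph{monotone
amalgamation} if $\F$ has amalgamation.
\end{defi}

\begin{lem}\label{l:extend}
Every property of finite one-step $\G$-models over $A$ that is monotone and
natural on finite sets is the restriction of a lifting.
\end{lem}

\begin{proof}
Let $(X,\alpha,V)$ satisfy the lifting if $(\Pow A,\T V(\alpha),\id)$ has the given
property. This is natural and agrees with the property on finite models. Two
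markings $V\le V'$ factor together through the finite set of pairs
$B\subseteq B'\subseteq A$, so monotonicity follows from the finite case.
\end{proof}

Write $X^+=X\sqcup\{*\}$. The next lemma says that points which vanish when
identified may be sent anywhere. It is a form of the condition shown
in~\cite{GHNSW25} to be necessary for the existence of a normal lax extension.

\begin{lem}\label{l:ghost}
Let $W$ and $X\subseteq X_1$ be finite, and let $p:W\to X^+$ and $\gamma\in\F W$ satisfy
$\F p(\gamma)=\alpha\in\F X$. If $r:W\to X_1$ agrees with $p$ wherever $p\neq*$, then
$\F r(\gamma)=\alpha$.
\end{lem}

\begin{proof}
Let $\lambda$ be a lifting over $A$ and $V$ a marking of $X_1$. Extend $V|_X$ to
markings $V_0,V_1$ of $X^+$ by $V_0(*)=\emptyset$ and $V_1(*)=A$. For $i=0,1$,
naturality shows that $\lambda$ holds in $(W,\gamma,V_ip)$ iff it holds in
$(X,\alpha,V|_X)$. Since $V_0p\le Vr\le V_1p$, the same is true of $(W,\gamma,Vr)$.
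\end{proof}

\subsection{Links}

We shall construct liftings by closing a class of one-step models under the
following relation. It is close to the lax extensions studied
in~\cite{MSV15,GHNSW25}.

\begin{defi}
Let $(X,\alpha,V)$ and $(X',\alpha',V')$ be finite one-step $\G$-models over $A$. A
\emph{link} from the first to the second is a finite frame $(W,\gamma)$ with maps
$p:W\to X^+$ and $p':W\to X'^+$ such that $\G p(\gamma)=\alpha$, $\G p'(\gamma)=\alpha'$,
and
\[
V(p(w))\subseteq V'(p'(w))\qquad\text{whenever }p(w)\neq*\text{ and }p'(w)\neq*.
\]
\end{defi}

A link remains a link if we add to $W$ new points on which at least one of
$p,p'$ takes the value $*$.

\begin{lem}\label{l:link}
Suppose that $\G$ has amalgamation, and let $\mathcal K$ be a class of finite
one-step $\G$-models over $A$. There is a lifting that holds in a finite one-step
model exactly if there is a link to it from a member of $\mathcal K$.
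\end{lem}

\begin{proof}
We first show that links compose. Let $(W_1,\gamma_1,p_1,p_1')$ link $(X,\alpha,V)$ to
$(X',\alpha',V')$, and let $(W_2,\gamma_2,p_2',p_2'')$ link the latter to
$(X'',\alpha'',V'')$. Put $Z=X'\sqcup\{*_1,*_2\}$, and regard $p_i'$ as a map into $Z$ by
renaming $*$ to $*_i$. Both maps send $\gamma_i$ to $\alpha'$. Make them surjective by
adding new points to $W_1$ and $W_2$, with $p_1=*$ and $p_2''=*$ on the new points.
Take an amalgam $\gamma\in\G(W_1\times_ZW_2)$, with the maps induced by $p_1$ and $p_2''$.
These send $\gamma$ to $\alpha$ and $\alpha''$.

Suppose $(w_1,w_2)\in W_1\times_ZW_2$ has $p_1(w_1)\neq*$ and $p_2''(w_2)\neq*$. Then both
points are old, so their common image $x'\in Z$ is neither $*_2$ nor $*_1$. Hence
$V(p_1(w_1))\subseteq V'(x')\subseteq V''(p_2''(w_2))$, and we have a link.

The class of models linked from $\mathcal K$ is therefore closed under links. A map
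$h:X\to Y$ gives links in both directions between $(X,\alpha,Vh)$ and
$(Y,\G h(\alpha),V)$. An inequality $V\le V'$ gives a link from $(X,\alpha,V)$ to
$(X,\alpha,V')$. Now apply Lemma~\ref{l:extend}.
\end{proof}

\subsection{Two sufficient conditions}

A \emph{uniform construction}~\cite{ESV17} assigns to each frame $(X,\alpha)$ a frame
$(X_*,\alpha_*)$ and a map $h_\alpha:X_*\to X$ with $\T h_\alpha(\alpha_*)=\alpha$. It is
\emph{adequate} for $\delta$ if ``$(X_*,\alpha_*,Vh_\alpha)\Vdash\delta$'' is a natural
property of $(X,\alpha,V)$.

\begin{prop}\label{p:suff}
In both cases listed in Theorem~\ref{t:pos}, $\T$ has monotone amalgamation.
\end{prop}

\begin{proof}
Let $f:X\to Z$ and $g:Y\to Z$ be surjections of finite sets, and let $\alpha\in\T X$
and $\beta\in\T Y$ satisfy $\T f(\alpha)\approx\T g(\beta)$. The case $Z=\emptyset$ is
trivial, so assume $Z\neq\emptyset$. The one-step models $(X,\alpha,\{f\})$ and
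$(Y,\beta,\{g\})$ satisfy the same liftings over $Z$.

(1) Apply Lemma~\ref{l:link} to $\G=\T$ and $\mathcal K=\{(Y,\beta,\{g\})\}$. The
resulting lifting holds in $(Y,\beta,\{g\})$, and hence in $(X,\alpha,\{f\})$. So there
is a link $(W,\gamma,p,p')$ from the former to the latter, and $gp=fp'$ wherever
both sides are defined. As $f$ and $g$ are surjective, we can change the values $*$
to obtain $r:W\to Y$ and $r':W\to X$ with $gr=fr'$ everywhere. By
Lemma~\ref{l:ghost}, $\T\langle r',r\rangle(\gamma)$ represents an amalgam in $\F$.

(2) Let $\lambda^+$ be the conjunction of all liftings over $Y$ that hold in
$(Y,\beta,\{\id\})$, and let $\lambda^-$ be the disjunction of all those that fail there.
Any marking $V$ of $Y$ is the composite of $\{\id\}$ with the monotone map
$B\mapsto\bigcup_{y\in B}V(y)$. So the $\approx$-class of an element of $\T Y$ is
determined by the liftings over $Y$ that it satisfies under $\{\id\}$. Thus, for any
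frame $(W,\gamma)$ and map $k:W\to Y$,
\[
(W,\gamma,\{k\})\Vdash\lambda^+\wedge\neg\lambda^-\quad\iff\quad\T k(\gamma)\approx\beta .
\]
By quantifying over the partition given by $k$, we obtain a monotone one-step
second-order formula $\delta$ over $Z$ that says of $(W,\gamma,V)$: there is $k:W\to Y$
with $\T k(\gamma)\approx\beta$ and $g(k(w))\in V(w)$ for all $w$.

A construction adequate for $\delta$ turns $\delta$ into a lifting. This lifting
holds in $(Y,\beta,\{g\})$, as $k=h_\beta$ shows. So it holds in $(X,\alpha,\{f\})$, and
there is $k:X_*\to Y$ with $gk=fh_\alpha$ and $\T k(\alpha_*)\approx\beta$. Then
$\T\langle h_\alpha,k\rangle(\alpha_*)$ represents an amalgam.
\end{proof}

\section{Bisimulation invariance}

In the first two subsections we assume that $\T$ has monotone amalgamation. We fix
an invariant formula $\phi\in\MSO_\T$ and an automaton $\bbA=(A,\Delta,\Omega,a_I)$ for
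it as in Fact~\ref{f:so}.

\subsection{Passing to covers}

By a \emph{cover} $h:(X',\alpha')\to(X,\alpha)$ we mean a \emph{surjection} between
\emph{finite} $\F$-frames with $\F h(\alpha')=\alpha$. Repeated amalgamation shows that
finitely many covers $h_i:(X_i,\alpha_i)\to(X,\alpha)$ have a \emph{common refinement}:
a frame $(W,\gamma)$ with covers $p_i:(W,\gamma)\to(X_i,\alpha_i)$ such that $h_ip_i$ does
not depend on $i$.

A morphism of $\F$-models need not be a morphism for given representatives in
$\T$. The following lemma deals with this.

\begin{lem}\label{l:Finv}
Surjective morphisms between finite $\F$-models preserve and reflect the truth of
$\phi$.
\end{lem}

\begin{proof}
Let $h:(C,\rho,c')\to(S,\sigma,c)$ be such a morphism, and let $s\in S$. For each
$u\in h^{-1}(s)$, the map $h$ is a cover $(C,\rho(u))\to(S,\sigma(s))$. Take a common
refinement $(W_s,\gamma_s)$ of these covers, with maps $p_u:W_s\to C$, and choose a
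representative $\tilde\gamma_s\in\T W_s$. Put
\[
\tilde\rho(u)=\T p_u(\tilde\gamma_s),\qquad
\tilde\sigma(s)=\T(hp_u)(\tilde\gamma_s).
\]
The second value does not depend on $u$. These maps represent $\rho$ and $\sigma$, and
they make $h$ a morphism of $\T$-models.
\end{proof}

\begin{defi}
For a one-step second-order formula $\delta$, let $(X,\alpha,V)\Vdash\delta^\circ$ mean
that for every cover $h:(X',\alpha')\to(X,\alpha)$ there is a cover
$k:(X'',\alpha'')\to(X',\alpha')$ with $(X'',\alpha'',Vhk)\Vdash\delta$. Let $\bbA^\circ$ be
$\bbA$ with each $\Delta(a,d)$ replaced by $\Delta(a,d)^\circ$. It runs on finite
$\F$-presentations.
\end{defi}

\begin{lem}\label{l:circ}
If $\delta$ is monotone, so is $\delta^\circ$. For every cover
$h:(X',\alpha')\to(X,\alpha)$,
\[
(X,\alpha,V)\Vdash\delta^\circ\quad\iff\quad(X',\alpha',Vh)\Vdash\delta^\circ .
\]
\end{lem}

\begin{proof}
Monotonicity is immediate, and the forward implication holds because covers
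compose. Conversely, given a cover $(X_1,\alpha_1)$ of $(X,\alpha)$, take a common
refinement with $h$. It covers $(X',\alpha')$, so it has a cover satisfying $\delta$.
That cover also covers $(X_1,\alpha_1)$, and the two induced markings agree.
\end{proof}

\begin{prop}\label{p:circ}
Let $\bbP$ be a finite $\F$-presentation and $s_0$ a point. Then $\exists$ wins
$\Gm(\bbA^\circ,\bbP)$ from $(a_I,s_0)$ if and only if $\phi$ holds at $s_0$ in the
underlying model.
\end{prop}

\begin{proof}
\emph{Suppose that $\exists$ wins.} Let $V_{a,s}$ be the move of a positional winning
strategy at a winning position $(a,s)$. Apply the definition of $(-)^\circ$ to the
identity cover, and then use disjunctivity. This gives a cover
$h_{a,s}:(X_{a,s},\alpha_{a,s})\to(X_s,\alpha_s)$ and a marking
$V'_{a,s}\le V_{a,s}h_{a,s}$ that satisfies $\Delta(a,c(s))$ and assigns at most one
state to each point.

Define a finite presentation $\bbP'$ whose points are the winning positions $(a,s)$
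and the pairs $(*,s)$ for $s\in S$. Each has the colour $c(s)$. The point $(a,s)$ has
the frame $(X_{a,s},\alpha_{a,s})$ and the map
\[
x\mapsto\big(b,\;e_s(h_{a,s}(x))\big),
\]
where $b$ is the element of $V'_{a,s}(x)$, or $*$ if there is none. The point $(*,s)$
has the frame $(X_s,\alpha_s)$ and the map $x\mapsto(*,e_s(x))$. The second projection is
a surjective morphism between the underlying $\F$-models.

In $\Gm(\bbA,\bbP')$, let $\exists$ play $V'_{a,s}$ at $(a,(a,s))$. Only positions of this
form arise, and every match projects to one that follows her strategy in
$\Gm(\bbA^\circ,\bbP)$. So she wins from $(a_I,(a_I,s_0))$. By Lemmas~\ref{l:unravel}
and~\ref{l:Finv}, $\phi$ holds at $s_0$.

\emph{Suppose that $\forall$ wins.} Fix a positional winning strategy for him. For a
position $(a,s)$ that he wins and $x\in X_s$, let $N_{a,s}(x)$ be the set of states $b$
such that he answers some admissible marking at $(a,s)$ by choosing $x$ and $b$. Put
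$M_{a,s}(x)=A\setminus N_{a,s}(x)$. The marking $M_{a,s}$ is not admissible, since his
answer to it would have $b\in M_{a,s}(x)\cap N_{a,s}(x)$. So $(X_s,\alpha_s)$ has a cover
none of whose covers satisfies $\Delta(a,c(s))$ under the marking induced by
$M_{a,s}$.

For fixed $s$ there are finitely many such $a$. Let
$h_s:(X'_s,\alpha'_s)\to(X_s,\alpha_s)$ be a common refinement of the corresponding
covers, or the identity if there are none. Then
\[
(X'_s,\alpha'_s,M_{a,s}h_s)\nVdash\Delta(a,c(s))
\qquad\text{whenever $\forall$ wins from $(a,s)$.}
\]
Let $\bbP'$ have the same points and colours as $\bbP$, with frames $(X'_s,\alpha'_s)$
and maps $e_sh_s$. It has the same underlying $\F$-model as $\bbP$.

Suppose that $\exists$ plays $V$ at such a position $(a,s)$ in $\Gm(\bbA,\bbP')$. By
monotonicity $V\not\le M_{a,s}h_s$. So $\forall$ can choose $x\in X'_s$ and
$b\in V(x)\cap N_{a,s}(h_s(x))$. The next position $(b,e_s(h_s(x)))$ is one that his
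strategy in $\Gm(\bbA^\circ,\bbP)$ can produce from $(a,s)$. Playing in this way he is
never stuck, and he wins all infinite matches. By Lemma~\ref{l:unravel}, $\phi$ fails
at $s_0$.
\end{proof}

\subsection{The modal automaton}

The transitions of $\bbA^\circ$ are natural for surjections, but they can still
detect points on which $\alpha$ does not depend. We neutralize such points by making
every possible behaviour available at every node. The idea of adjoining a
universal model for this purpose comes from~\cite[Section 6]{ESV17}.

The \emph{type} of a point $s$ in a finite $\F$-presentation $\bbP$ is the set of
states $a$ such that $\exists$ wins $\Gm(\bbA^\circ,\bbP)$ from $(a,s)$. Let
$\Theta\subseteq\Pow A$ be the set of all types that occur in such presentations. It is
finite and nonempty. Taking a disjoint union, we get a finite presentation $\bbU$
with a point $u_\tau$ of type $\tau$ for each $\tau\in\Theta$.

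For a marking $V$ of $X$, let $V^\Theta$ be its extension to $X\sqcup\Theta$ by
$V^\Theta(\tau)=\tau$. Let $\mathcal K_{a,d}$ be the class of finite one-step $\F$-models
$(X,\alpha,V)$ such that each $V(x)$ is contained in a member of $\Theta$ and
\[
(X\sqcup\Theta,\alpha,V^\Theta)\Vdash\Delta(a,d)^\circ .
\]
Let $\Delta^*(a,d)$ be the lifting that Lemma~\ref{l:link} associates with
$\mathcal K_{a,d}$. Then $\bbA^*=(A,\Delta^*,\Omega,a_I)$ is a modal automaton.

\begin{prop}\label{p:modal}
The automaton $\bbA^*$ and the formula $\phi$ agree on finite models.
\end{prop}

\begin{proof}
Let $\bbS=(S,\sigma,c)$ be finite. Extend $\bbU$ to a presentation $\bbP$ by adding the
points of $S$, with their colours. The frame of $s\in S$ is $(S\sqcup\Theta,\sigma(s))$,
and $e_s$ is the identity on $S$ and sends $\tau$ to $u_\tau$. Write $\tp$ for types in
$\bbP$. We still have $\tp(u_\tau)=\tau$, because matches do not leave $\bbU$.

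The underlying model of $\bbP$ is the disjoint union of $\bbS$ and another model. By
invariance and Proposition~\ref{p:circ}, it suffices to show that $\exists$ wins
$\Gm(\bbA^\circ,\bbP)$ from $(a_I,s)$ iff she wins $\Gm(\bbA^*,\bbS)$ from $(a_I,s)$.

Suppose that she wins the first game, and let $V$ be a move of her winning strategy
at a position $(a,t)$ with $t\in S$. Then $V(x)\subseteq\tp(e_t(x))$ for all $x$. In
particular $V\le(V|_S)^\Theta$, so $(S,\sigma(t),V|_S)\in\mathcal K_{a,c(t)}$ by
monotonicity. Hence $V|_S$ is admissible in the second game, and she wins that game
by playing these restrictions.

For the other direction we use the following claim.

\begin{claim}
Let $t\in S$ and $(S,\sigma(t),V')\Vdash\Delta^*(a,d)$. Put $V''(x)=V'(x)\cup\tp(x)$ for
$x\in S$. Then $(S\sqcup\Theta,\sigma(t),(V'')^\Theta)\Vdash\Delta(a,d)^\circ$.
\end{claim}

To prove it, take a link $(W,\gamma,p,p')$ from some $(X,\alpha,V)\in\mathcal K_{a,d}$ to
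$(S,\sigma(t),V')$. After adding points to $W$, we may assume that the image of $p$
contains $X$ and the image of $p'$ contains $S$. Define
\[
r:W\sqcup\Theta\to X\sqcup\Theta,\qquad r':W\sqcup\Theta\to S\sqcup\Theta
\]
to be the identity on $\Theta$, and to agree with $p$ and $p'$ respectively wherever
these differ from $*$. Choose the remaining values as follows.
\begin{itemize}
\item If $p(w)=*$ and $p'(w)\neq*$, let $r(w)=\tp(p'(w))$.
\item If $p(w)\neq*$ and $p'(w)=*$, let $r'(w)$ be a member of $\Theta$ containing
$V(p(w))$.
\item If $p(w)=p'(w)=*$, let $r(w)=r'(w)$ be any member of $\Theta$.
\end{itemize}
In every case $V^\Theta(r(w))\subseteq(V'')^\Theta(r'(w))$. By Lemma~\ref{l:ghost},
$\F r(\gamma)=\alpha$ and $\F r'(\gamma)=\sigma(t)$, so both maps are covers. By
Lemma~\ref{l:circ} we can pull $\Delta(a,d)^\circ$ back along $r$, increase the marking,
and push it forward along $r'$. This proves the claim.

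Now suppose that $\exists$ wins $\Gm(\bbA^*,\bbS)$. Whenever her strategy prescribes
$V'$, let her play $(V'')^\Theta$ in $\Gm(\bbA^\circ,\bbP)$. If $\forall$ chooses $x\in S$ and
$b\in V'(x)$, she continues to follow her strategy. Any other choice leads to a
position $(b,u)$ with $b\in\tp(u)$, and she switches to a strategy that wins from
there. In both cases she wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pos}]
By Fact~\ref{f:modal}, $\bbA^*$ is equivalent to some $\psi\in\muML_\T$, and $\psi$ is
invariant and definable in $\MSO_\T$. By Proposition~\ref{p:modal} and
Lemma~\ref{l:fmp}, $\psi$ is equivalent to $\phi$. The opposite inclusion between the
logics is part of Fact~\ref{f:modal}. The last assertion of the theorem is
Proposition~\ref{p:suff}.
\end{proof}

\subsection{Some applications}

\begin{exa}
The functor of discrete probability distributions has amalgamation. If $\alpha$ and
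$\beta$ have the common image $\zeta$, take $\gamma(x,y)=\alpha(x)\beta(y)/\zeta(f(x))$, or
$0$ if the denominator vanishes. So the Janin--Walukiewicz theorem holds for
Markov chains.
\end{exa}

\begin{exa}
The monotone neighbourhood functor weakly preserves pullbacks of surjections
(see~\cite{GHNSW25}). So Theorem~\ref{t:pos} applies to it, although it does not
admit adequate uniform constructions~\cite[Section 6]{ESV17}.
\end{exa}

\begin{exa}\label{e:monoid}
For a commutative monoid $M$, let $M^{(X)}$ be the set of finitely supported maps
$X\to M$, where functions act by summing over fibres. Amalgamation says that $M$ is
\emph{refinable}: any two nonempty finite sums with the same value are the row
sums and the column sums of a matrix~\cite{GS01}. So the theorem holds for systems
weighted in any refinable monoid.
\end{exa}

\section{The necessity of amalgamation}

\subsection{Supports}

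Let $\G$ again be $\F$ or the restriction of $\T$ to finite sets. It \emph{preserves
preimages} if for all $h:X\to Y$, $Y_0\subseteq Y$ and $\alpha\in\G X$,
\[
\G h(\alpha)\in\G Y_0\quad\iff\quad\alpha\in\G(h^{-1}[Y_0]).
\]
Assume this. Taking inclusions for $h$, we see that the sets $X_0\subseteq X$ with
$\alpha\in\G X_0$ are closed under intersection. So there is a least one, the
\emph{support} $\supp(\alpha)$, and the displayed equivalence gives
\begin{equation}\label{eq:supp}
\supp(\G h(\alpha))=h[\supp(\alpha)].
\end{equation}
Restricting to supports reduces any pullback of finite sets to a pullback of
surjections. Thus $\G$ has amalgamation iff it weakly preserves pullbacks of finite
sets.

By~\eqref{eq:supp} and Lemma~\ref{l:extend}, there are liftings $\Box$ and $\Diamond$
which say, on finite sets, that all or some points of the support are marked. For
$X$ finite and $\alpha\in\G X$ we also obtain a lifting $\lambda_\alpha$ over $X$. It holds
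in a finite $(W,\gamma,V)$ if $V$ is nonempty at every point of $\supp(\gamma)$ and one of
the following is true:
\begin{itemize}
\item $|V(w)|\ge2$ for some $w\in\supp(\gamma)$;
\item $V$ equals $\{k\}$ on $\supp(\gamma)$, for some $k:\supp(\gamma)\to X$ with
$\G k(\gamma)=\alpha$.
\end{itemize}
This property is natural by~\eqref{eq:supp}. It is monotone because a proper
increase on the support produces the first alternative. Since
$(X,\alpha',\{\id\})\Vdash\lambda_\alpha$ iff $\alpha'=\alpha$, we get the following.

\begin{lem}\label{l:taut}
If $\T$ preserves preimages on finite sets, then $\approx$ is equality, so $\F$ is the
restriction of $\T$ to finite sets.\qed
\end{lem}

Until the end of Section~\ref{ss:lower} we assume that $\F$ preserves preimages and
does not have amalgamation. Fix surjections $f:X\to Z$ and $g:Y\to Z$ and elements
$\alpha\in\F X$, $\beta\in\F Y$ with $\F f(\alpha)=\F g(\beta)$ that have no amalgam. We may
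assume that $X,Y,Z$ are disjoint, that $X=\supp(\alpha)$, and that $Y=\supp(\beta)$.

The map $f$ is not injective, since otherwise a copy of $\beta$ would be an amalgam.
So $|X|\ge2$. Mapping $X$ onto $\{0,1\}$ gives an element $\pi\in\F\{0,1\}$ with full
support. We write $\pi(s,t)$ for its image under $0\mapsto s$, $1\mapsto t$; this has
support $\{s,t\}$. When constructing models, we use $\alpha,\beta,\pi$ also for fixed
representatives in $\T$.

\subsection{A monotone formula}

We use the elements of $X\cup Y\cup Z$ as proposition letters, together with two more
letters $n$ and $q$. In a finite model, the \emph{successors} of $s$ are the points of
$\supp(\sigma(s))$, computed in $\F$. An \emph{exit} of $s$ is a point not satisfying
$n$ that is reached from $s$ by a nonempty path whose intermediate points all satisfy
$n$. The formulas
\[
\ex\chi:=\mu w.\,\Diamond((\neg n\wedge\chi)\vee(n\wedge w)),\qquad
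\allex\chi:=\neg\ex\neg\chi
\]
say that some exit, or every exit, satisfies $\chi$. The formula
\[
\fm{is}_\alpha((\chi_x)_{x\in X}):=\lambda_\alpha((\chi_x)_{x\in X})\wedge
\Box\bigwedge_{x\neq x'}\neg(\chi_x\wedge\chi_{x'})
\]
says that each successor satisfies exactly one $\chi_x$, and that the resulting map
to $X$ sends $\sigma(s)$ to $\alpha$. Define $\fm{is}_\beta$ in the same way, and put
\begin{align*}
\fm{mark}_y&:=\ex(y\wedge\allex q) &&(y\in Y),\\
\fm{res}&:=\fm{is}_\beta((\fm{mark}_y)_{y\in Y}),\\
\fm{role}_x&:=\ex(x\wedge\Diamond\neg\fm{res}) &&(x\in X),\\
\fm{ok}&:=\fm{is}_\alpha((\fm{role}_x)_{x\in X})\wedge
  \Box\bigwedge_{x\in X}(\fm{role}_x\to f(x)),\\
\fm{next}\,\chi&:=\Diamond\ex\big(\textstyle\bigvee X\wedge\Diamond\chi\big),\\
\fm{reach}\,\chi&:=\mu w.\,(\chi\vee\fm{next}\,w),\\
\fm{over}&:=\fm{reach}\,\Diamond\bigvee_{y\in Y}\Big(\fm{mark}_y\wedge
  \Big(\bigvee_{y'\neq y}\fm{mark}_{y'}\vee\bigvee_{z\neq g(y)}z\Big)\Big),\\
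\fm{cert}&:=\neg\fm{res}\wedge\neg\,\fm{reach}(\neg\fm{res}\wedge\neg\fm{ok}),\\
\theta&:=\fm{over}\vee\fm{cert}.
\end{align*}
In $\fm{over}$, the letter $z$ ranges over $Z$. All of these are formulas of
$\muML_\T$.

The idea is as follows. Increasing $q$ creates marks. A point is \emph{resolved} when
the marks of its successors display $\beta$. The formula $\fm{cert}$ requires the roles
of the successors of every reachable unresolved point to display $\alpha$. Such a
point cannot become resolved unless $\fm{over}$ becomes true, since its roles and
marks would form an amalgam. So $\theta$ is monotone, although $q$ occurs negatively
in it.

\begin{prop}\label{p:mono}
The formula $\theta$ is monotone in $q$ on all models.
\end{prop}

\begin{proof}
The implication $\theta(q)\to\theta(q\vee q')$ is invariant and definable in $\MSO_\T$.
By Lemma~\ref{l:fmp} it suffices to consider a finite model. Let $Q\subseteq Q'$ be two
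values of $q$, and suppose that $\theta$ holds at $s$ under $Q$. We may assume that
$\fm{over}$ fails at $s$ under $Q'$. The formulas $\fm{mark}_y$ and $\fm{over}$ are monotone
in $q$, so $\fm{cert}$ holds at $s$ under $Q$.

The operator $\fm{next}$ is the diamond of a relation that does not depend on $q$. Let
$D$ be the set of points reachable from $s$ in zero or more steps of this relation.
We show that $\fm{res}$ has the same value under $Q$ and $Q'$ at every $t\in D$.

Suppose that $\fm{res}$ holds at $t$ under $Q$. Each successor of $t$ has exactly one
mark under $Q$. It keeps this mark under $Q'$, and it gains no other because
$\fm{over}$ fails. So $\fm{res}$ holds at $t$ under $Q'$.

Suppose that $\fm{res}$ fails at $t$ under $Q$. Then $\fm{ok}$ holds at $t$ under $Q$. So
there is a map $r:\supp(\sigma(t))\to X$ that sends $\sigma(t)$ to $\alpha$, and each
successor $u$ satisfies the letter $f(r(u))$. If $\fm{res}$ held at $t$ under $Q'$, the
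marks would give a map $m:\supp(\sigma(t))\to Y$ that sends $\sigma(t)$ to $\beta$. The
failure of $\fm{over}$ would force $fr=gm$. Then $\F\langle r,m\rangle(\sigma(t))$ would be
an amalgam, which is impossible.

The roles of the successors of a point $t\in D$ depend on $q$ only through the values
of $\fm{res}$ at points of $D$. So $\fm{ok}$ also has the same value under $Q$ and $Q'$
throughout $D$. Hence $\fm{cert}$ holds at $s$ under $Q'$.
\end{proof}

\begin{prop}\label{p:phi}
The least fixpoint of $\theta$ with respect to $q$ is defined by an invariant formula
$\phi\in\MSO_\T$.
\end{prop}

\begin{proof}
Translate $\theta$ into $\MSO_\T$ and replace each atom $\mathsf{sr}(p)$ by $p=v$, where
$v$ is a fresh variable. For singleton $v$, the result says that $\theta$ holds at the
element of $v$. Let $\phi$ say that the distinguished point belongs to every set $q$
that contains all points at which $\theta$ holds. By Proposition~\ref{p:mono}, $\phi$
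defines the least fixpoint.

Since $\theta$ is invariant, the operator that it defines commutes with taking
preimages along morphisms. By transfinite induction, the approximants of the least
fixpoint are preserved by such preimages. So $\phi$ is invariant.
\end{proof}

\subsection{No modal automaton recognizes the fixpoint}\label{ss:lower}

\begin{prop}\label{p:lower}
No formula of $\muML_\T$ agrees with $\phi$ on all finite models.
\end{prop}

\begin{proof}
Suppose that the modal automaton $\bbB=(B,\Delta,\Omega,b_I)$ agrees with $\phi$ on finite
models. Let $\tp(s)\subseteq B$ now denote the set of states from which $\exists$ wins at
$s$. Morphisms preserve $\tp$, by Fact~\ref{f:modal}. Considering one round of the game
gives
\begin{equation}\label{eq:round}
b\in\tp(s)\quad\iff\quad(S,\sigma(s),\tp)\Vdash\Delta(b,c(s)).
\end{equation}
We construct two finite models that contradict the choice of $\bbB$.

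\subsubsection*{Lists}
A \emph{list} of points $s_1,\dots,s_k$, where $k\ge0$, consists of new points
$\ell_1,\dots,\ell_{k+1}$ of colour $\{n\}$ with
\[
\sigma(\ell_j)=\pi(s_j,\ell_{j+1})\quad(j\le k),\qquad
\sigma(\ell_{k+1})=\pi(\ell_{k+1},\ell_{k+1}).
\]
Its \emph{head} is $\ell_1$. We say that a point \emph{points to} $s$ if its transition is
$\pi(s,s)$. If no $s_j$ satisfies $n$, then a point pointing to $\ell_1$ has exactly the
exits $s_1,\dots,s_k$.

By~\eqref{eq:round} and naturality, there are maps $\kappa_\tau:\Pow B\to\Pow B$, one for
each $\tau\subseteq B$ and independent of the model, such that
\[
\tp(\ell_j)=\kappa_{\tp(s_j)}(\tp(\ell_{j+1})).
\]
The last point of a list is the image of a fixed one-point model, so it has a fixed
type $\tau_0$.

Let $\Sigma$ be the monoid generated by the maps $\kappa_{\tp(u)}$, where $u$ ranges over
the points of finite models that satisfy $\phi\wedge\neg n$. Choose $\eta\in\Sigma$ with an
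image of least size. Replacing $\eta$ by a power, we may assume that it is idempotent.
Put $N=(2^{|B|})!$. We use a standard fact about finite monoids:
\begin{equation}\label{eq:erase}
(\eta\kappa\eta)^N=\eta\qquad\text{for all }\kappa\in\Sigma .
\end{equation}
Indeed, $\eta\kappa\eta$ has the same image as $\eta$ by minimality, and it is unchanged by
precomposition with $\eta$. So it permutes that image, and its $N$th power is the
identity there.

Choose finite pointed models of $\phi\wedge\neg n$, with distinguished points
$\bar u=u_1,\dots,u_k$, such that $\eta=\kappa_{\tp(u_1)}\circ\dots\circ\kappa_{\tp(u_k)}$. The
sequence $\bar u$ may be empty.

\subsubsection*{The two models}
For $\xi\in\{\alpha,\beta\}$, the model $\bbS_\xi$ consists of disjoint copies of the models
just chosen, together with the following points and lists.
\begin{itemize}
\item Points $t_\alpha$ and $t_\beta$ of empty colour. The transition of $t_\alpha$ is the
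image of $\alpha$ under $x\mapsto h_x$, and that of $t_\beta$ is the image of $\beta$ under
$y\mapsto h_y$.
\item A list of $\bar u$, with head $k_1$. A list of the sequence $\bar u,t_\xi,\bar u$
repeated $N$ times, with head $k_0$.
\item For $x\in X$, points $p_x^\alpha$ and $p_x^\beta$ of colour $\{x\}$, pointing to
$t_\alpha$ and $t_\beta$ respectively.
\item For $y\in Y$, points $p_y^0$ and $p_y^1$ of colour $\{y\}$, pointing to $k_0$ and $k_1$
respectively.
\item For $x\in X$, a point $h_x$ of colour $\{f(x)\}$. It points to the head of a list of
$p_x^\alpha$, all $p_{x'}^\beta$ with $x'\neq x$, and all $p_y^0$.
\item For $y\in Y$, a point $h_y$ of colour $\{g(y)\}$. It points to the head of a list of
all $p_x^\beta$, the point $p_y^1$, and all $p_{y'}^0$ with $y'\neq y$.
\end{itemize}
The lists in the last two items are arranged by subscript, in one fixed order of
$X\cup Y$. The two models have the same carrier $S$ and the same colours. They differ
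only in the occurrences of $t_\xi$ in the list with head $k_0$.

\begin{claim}\label{cl:truth}
The formula $\phi$ holds at $t_\alpha$ in $\bbS_\alpha$ and fails at $t_\beta$ in $\bbS_\beta$.
\end{claim}

To see this, evaluate $q$ in $\bbS_\xi$ by any set that contains all $u_i$ but not $t_\xi$.
Then $\allex q$ holds at $p_y^1$ and fails at $p_y^0$. So $h_x$ has no mark, and $h_y$ has
exactly the mark $y$. Hence $\fm{res}$ holds at $t_\beta$ and fails at $t_\alpha$. It follows
that $h_x$ has exactly the role $x$, so $\fm{ok}$ holds at $t_\alpha$. The relation behind
$\fm{next}$ leads from $t_\alpha$ and $t_\beta$ only to these two points, and $\fm{over}$ fails
at both. Therefore $\theta$ holds at $t_\alpha$ and fails at $t_\beta$.

In $\bbS_\alpha$, the set $\{u_1,\dots,u_k\}$ is contained in the least fixpoint, by
invariance of $\phi$. Using this set for $q$, we see that $t_\alpha$ belongs to the least
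fixpoint as well. In $\bbS_\beta$, the set $S\setminus\{t_\beta\}$ is a prefixed point of
$\theta$, so $t_\beta$ does not belong to the least fixpoint. This proves the claim.

\subsubsection*{Transferring a strategy}
Write $\tp_\xi$ for types in $\bbS_\xi$. By Claim~\ref{cl:truth}, the map
$\kappa=\kappa_{\tp_\alpha(t_\alpha)}$ belongs to $\Sigma$. So~\eqref{eq:erase} gives
\begin{equation}\label{eq:heads}
\tp_\alpha(k_0)=(\eta\kappa\eta)^N(\tau_0)=\eta(\tau_0)=\tp_\beta(k_1).
\end{equation}
Let $R\subseteq S\times S$ consist of the following pairs:
\begin{itemize}
\item all pairs $(s,s)$, and the pairs $(t_\alpha,t_\beta)$ and $(k_0,k_1)$;
\item all pairs $(p_x^\alpha,p_x^\beta)$ and $(p_y^0,p_y^1)$;
\item whenever $f(x)=g(y)$, the pair $(h_x,h_y)$ and all pairs of corresponding points in
the lists to which $h_x$ and $h_y$ point.
\end{itemize}
For a marking $V$ of $S$, put $V^R(t')=\bigcup\{V(t)\mid tRt'\}$. Every pair
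$(s,s')\in R$ other than $(k_0,k_1)$ has $c(s)=c(s')$. We claim that it also satisfies,
for all liftings $\lambda$ and markings $V$,
\begin{equation}\label{eq:sim}
(S,\sigma_\alpha(s),V)\Vdash\lambda\quad\Longrightarrow\quad
(S,\sigma_\beta(s'),V^R)\Vdash\lambda .
\end{equation}

Except for $(t_\alpha,t_\beta)$, each such pair is of one of two kinds. Either
$\sigma_\alpha(s)=\sigma_\beta(s')$, and then $V\le V^R$ gives~\eqref{eq:sim}. Or
$\sigma_\alpha(s)=\pi(s_0,s_1)$ and $\sigma_\beta(s')=\pi(s_0',s_1')$ with $s_iRs_i'$, and then
\eqref{eq:sim} follows by comparing the induced markings on $\{0,1\}$. For
$(t_\alpha,t_\beta)$, put $U(z)=\bigcup\{V(h_x)\mid f(x)=z\}$. If the premise
of~\eqref{eq:sim} holds, then $(X,\alpha,Uf)\Vdash\lambda$ by monotonicity. Since
$\F f(\alpha)=\F g(\beta)$, also $(Y,\beta,Ug)\Vdash\lambda$. Finally $U(g(y))\subseteq V^R(h_y)$
for all $y$, which gives the conclusion.

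Now $\exists$ has a winning strategy in $\Gm(\bbB,\bbS_\alpha)$ from $(b_I,t_\alpha)$. She
copies it to $\Gm(\bbB,\bbS_\beta)$ from $(b_I,t_\beta)$, by the usual simulation argument
(compare~\cite{GoS13}). At a position $(b,s')$ she maintains a shadow match that follows
her strategy and ends in $(b,s)$ with $sRs'$. If $(s,s')=(k_0,k_1)$, then her position is
winning by~\eqref{eq:heads}, and she switches to a winning strategy. Otherwise she
plays $V^R$, where $V$ is her move in the shadow match. This is admissible
by~\eqref{eq:sim}. If $\forall$ chooses $t'$ and $b'\in V^R(t')$, she extends the shadow match
by some $t$ with $tRt'$ and $b'\in V(t)$.

An infinite match in which she never switches has the same priorities as its
shadow. So she wins, and $\bbB$ accepts $\bbS_\beta$ at $t_\beta$. This contradicts
Claim~\ref{cl:truth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Monotone amalgamation is sufficient by Theorem~\ref{t:pos}, and necessary by
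Propositions~\ref{p:phi} and~\ref{p:lower}. If $\T$ preserves preimages on finite sets,
then $\F$ is the restriction of $\T$ by Lemma~\ref{l:taut}. As observed
after~\eqref{eq:supp}, amalgamation is then the same as weak preservation of pullbacks
of finite sets.
\end{proof}

\subsection{Consequences}

\begin{cor}
If $\F$ preserves preimages and does not have amalgamation, then Lyndon's theorem
fails for $\muML_\T$: some formula is monotone in $q$ but is not equivalent to a
formula in which $q$ occurs only positively.
\end{cor}

\begin{proof}
If $\theta$ had a positive equivalent $\theta'$, then $\mu q.\theta'$ would define $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:degree}]
Let $\T X$ be the set of subsets of $X$ with at most $k$ elements. This functor
preserves preimages. Its models are the Kripke models of out-degree at most $k$, and
behavioural equivalence is bisimilarity. A lifting depends only on the set of
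values that the marking takes on the successors, so it is a Boolean combination of
ordinary modal formulas. Hence $\MSO_\T$ is equivalent to ordinary monadic
second-order logic on these models. Moreover $\muML_\T$ contains the ordinary
$\mu$-calculus.

Let $k\ge3$. Take $Z=\{0,1\}$. Let the fibres of $f:X\to Z$ have sizes $k-1$ and $1$, and
let those of $g:Y\to Z$ have sizes $1$ and $k-1$. An amalgam of $X\in\T X$ and $Y\in\T Y$
would have to contain all $2k-2>k$ elements of $X\times_ZY$. So Theorem~\ref{t:char} gives
an invariant formula with no equivalent in the $\mu$-calculus.

Let $k\le2$. Any relation between two sets of size at most $k$ whose projections are
both onto contains such a relation with at most $k$ pairs. This gives amalgamation,
so Theorem~\ref{t:pos} applies. Together with monotonicity, it also shows that a
lifting $\lambda$ over $A$, viewed as a subset of $\T\Pow A$, is equivalent to the positive
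formula
\[
\bigvee_{\Gamma\in\lambda}\Big(\bigwedge_{C\in\Gamma}\Diamond\bigwedge C\;\wedge\;
\Box\bigvee_{C\in\Gamma}\bigwedge C\Big).
\]
So $\muML_\T$ is the ordinary $\mu$-calculus on these models.
\end{proof}

\begin{exa}
The functor of Aczel and Mendler~\cite{AM89} sends $X$ to the set of triples over $X$
with at most two distinct entries. It preserves preimages, and the triples $(0,0,1)$
and $(0,1,1)$ have no amalgam over a singleton. So it lacks the Janin--Walukiewicz
property.
\end{exa}

\begin{exa}
Let $M$ be a commutative monoid in which $m+m'=0$ implies $m=m'=0$. Then $M^{(-)}$
preserves preimages~\cite{GS01}. By Example~\ref{e:monoid} and Theorem~\ref{t:char}, it
has the Janin--Walukiewicz property if and only if $M$ is refinable. The property
thus holds for weights in $\mathbb N$. It fails for weights in $\mathbb N\setminus\{1\}$,
where $2+4=3+3$ has no refinement.
\end{exa}

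The \emph{supported companion} of $\T$, introduced in~\cite{ESV17} to handle monotone
neighbourhood models, is the subfunctor of $\Pow\times\T$ given by
\[
\underline{\T}X=\{(X_0,\alpha)\mid X_0\subseteq X,\ \alpha\in\T X_0\}.
\]

\begin{cor}\label{c:companion}
For every set functor $\T$, the supported companion $\underline{\T}$ has the
Janin--Walukiewicz property if and only if $\T$ weakly preserves pullbacks of
surjections between finite sets.
\end{cor}

\begin{proof}
We have $(X_0,\alpha)\in\underline{\T}X_1$ iff $X_0\subseteq X_1$. So $\underline{\T}$ preserves
preimages, and $(X_0,\alpha)$ has support $X_0$. After restricting to supports, an
amalgamation problem for $\underline{\T}$ concerns elements $(X,\alpha)$ and $(Y,\beta)$ over
surjections $X\to Z\leftarrow Y$. An amalgam $\gamma$ of $\alpha$ and $\beta$ gives the amalgam
$(X\times_ZY,\gamma)$. Conversely, the second component of an amalgam for $\underline{\T}$ is
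an amalgam for $\T$. Now apply Theorem~\ref{t:char} to $\underline{\T}$.
\end{proof}

In particular, passing to the supported companion does not always produce a functor
that admits adequate uniform constructions.

\section{Future work}

Three problems remain open.
\begin{enumerate}
\item Is monotone amalgamation necessary for the Janin--Walukiewicz property when $\F$
does not preserve preimages? Our proof uses that hypothesis to define successors in
an invariant way. Without it, increasing a marking can make a previously irrelevant
point relevant, and the proof of Proposition~\ref{p:mono} breaks down.
\item We have worked with all monotone liftings, as does the main theorem
of~\cite{ESV17}. The results transfer to any expressively complete set of liftings in
the sense of that paper. They do not settle the question of~\cite{EV19} about
arbitrary signatures with a uniform disjunctive basis.
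\item Lemma~\ref{l:unravel} uses invariance on infinite models. Does monotone
amalgamation also suffice for formulas that are only assumed to be invariant on
finite models? For Kripke models this is the theorem of~\cite{CDK25}. The
counterexamples of Proposition~\ref{p:lower} apply in the finite setting as well.
\end{enumerate}

\end{document}
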